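\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{task}{Problem}
\newenvironment{demo}[1][Proof]{\par\smallskip\noindent{\bf #1.}\ }{\hfill$\square$\par\medskip}

\newcommand\ptl{\partial}
\newcommand\CC{\mathbb{C}}
\newcommand\bg{\mathbf{g}}
\newcommand\hX{\widehat X}
\newcommand\hE{\widehat E}
\newcommand\fw{\mathfrak{w}}
\newcommand\fd{\mathfrak{d}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fk{\mathfrak{k}}
\newcommand\ft{\mathfrak{t}}
\newcommand\cC{\mathcal{C}}
\newcommand\cV{\mathcal{V}}
\newcommand\Res{\operatorname{Res}}

\begin{document}

\centerline{\LARGE\textbf{Classification of Gibbons--Tsarev systems}}
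\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the Gibbons--Tsarev (GT) systems with any number $n$ of fields
whose coefficients are meromorphic near the diagonal. A system with a pole on
the diagonal always comes from an algebraic curve of some genus $g$ with marked
points and a Lie subalgebra of finite codimension $\kappa$ in the formal vector
fields at these points; here $n=3g-3+\kappa$. A system without a pole is the
quotient of a ``trivial'' system with at most $n+4$ fields by affine
symmetries. We list the one-field systems. We also show that the dispersion
curve of an integrable $(2{+}1)$-dimensional system with $n$ unknowns has genus
at most $1+n/3$ unless the system is weakly nonlinear.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec1}

The method of hydrodynamic reductions~\cite{GT},~\cite{FK} gives a constructive
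notion of integrability for quasilinear systems
\begin{equation}
\mathsf A(u)u_t+\mathsf B(u)u_y+\mathsf C(u)u_x=0,\qquad u=(u_1,\dots,u_n),
\label{sys}
\end{equation}
with at least $n$ equations. One looks for solutions $u=u(r^1,\dots,r^N)$ in
which
$$
r^i_t=F(p_i,u)r^i_x,\qquad r^i_y=G(p_i,u)r^i_x,\qquad i=1,\dots,N.
$$
Here $p\mapsto(F,G)$ parameterizes the dispersion curve of~\eqref{sys}.
System~\eqref{sys} is called integrable if the dependence of $p_i$ and $u$ on
$r^1,\dots,r^N$ is governed by a compatible system
\begin{equation}
\begin{gathered}
\ptl_ip_j=f(p_i,p_j,u)\,\ptl_iu_1,\qquad
\ptl_iu_l=g_l(p_i,u)\,\ptl_iu_1,\\
\ptl_i\ptl_ju_1=h(p_i,p_j,u)\,\ptl_iu_1\,\ptl_ju_1,
\end{gathered}
\label{gt}
\end{equation}
where $i\ne j$, $l=2,\dots,n$, $N\ge3$, and $\ptl_i=\ptl/\ptl r^i$. A compatible
system of this form is an $n$-field {\sl Gibbons--Tsarev (GT) system}.

Odesskii and Sokolov~\cite{OS} proposed classifying integrable
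systems~\eqref{sys} in three steps: find all GT systems, find the admissible
pairs $F,G$ for each of them, and recover~\eqref{sys} by linear algebra. They
presented GT systems related to curves of genus $0$, $1$, and $2$, and built a
large class of models from the ``trivial'' GT system with $f=h=0$. They
conjectured that in general position there is one GT system for each genus, up
to adding marked points. They left the first step open even for $n=1$ (Problem~1
in~\cite{OS}).

Partial classifications are known under additional assumptions. One-field
systems admitting a nontrivial pair $F(p,u),G(p,u)$ were described
in~\cite{OS}, and the GT systems of integrable chains in~\cite{OSch}. The work
closest to ours is by Odesskii~\cite{O}. He wrote the compatibility conditions
of a GT system with a simple pole as commutation relations for a family of
vector fields, and noted that they deform a subalgebra of the Witt algebra. He
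also constructed GT systems on the moduli spaces $M_{g,m}$ for all $g$, together
with their degenerations under collisions of points. That work goes from curves
to GT systems, and we know of no general converse. A nondiagonalizable version
of the original system of~\cite{GT} was recently studied in~\cite{ALPG}; we do
not consider that direction.

Here we carry out the first step for all $n$. We assume only that $f$ and $h$
are meromorphic near the diagonal $p_i=p_j$. No algebraicity, pseudopotential,
or pair $F,G$ is assumed. The curve is produced from the local functional
equations.

The proofs use several known ideas. The action of the Witt algebra on moduli of
curves is due to Kontsevich~\cite{K} and Beilinson and Schechtman~\cite{BS}. That
a transitive action is formally determined by its stabilizer is the principle of
Guillemin and Sternberg~\cite{GS}. Recovering functions from vector fields by
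Wronskians goes back to Razmyslov~\cite{R}, and recovering a curve from a ring of
Laurent series is standard in the theory of commuting operators~\cite{M}.
Subalgebras of vector fields on a {\sl given} curve were studied by Petukhov and
Sierra~\cite{PS} and by Buzaglo and Ingalls~\cite{BI}. In our setting no curve is
given in advance.

In Sec.~\ref{sec2}, we show that a pole on the diagonal must be simple. In
Sec.~\ref{sec3}, we construct GT systems from curves and state the
classification of systems with a pole (Theorem~\ref{t1}). We prove it in
Sec.~\ref{sec4} and apply it to dispersion curves. Systems without a pole are
classified in Sec.~\ref{sec5} (Theorem~\ref{t2}). The one-field systems are
listed in Sec.~\ref{sec6} (Theorem~\ref{t3}), with the enumeration carried out in
Appendix~\ref{ap1}. Section~\ref{sec7} and Appendix~\ref{ap2} contain remarks and
open problems.

\section{Gibbons--Tsarev systems}
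\label{sec2}

All functions are complex analytic, and all statements are local, near a generic
point of the diagonal. The functions $g_l$ are holomorphic, and $f$ and $h$ are
meromorphic. We usually omit the argument $u$.

\begin{definition}
Two GT systems are {\sl equivalent} if an invertible substitution
$p_i\to\lambda(p_i,u)$, $u\to\mu(u)$ takes one to the other.
\end{definition}

Setting $a_i=\ptl_iu_1$, we write~\eqref{gt} as
\begin{equation}
\ptl_iu=a_i\,\bg(p_i),\qquad \ptl_ip_j=a_i\,f(p_i,p_j),\qquad
\ptl_ia_j=a_ia_j\,k(p_i,p_j),
\label{hom}
\end{equation}
where $\bg=(1,g_2,\dots,g_n)$ and $k=h$. Rescalings $a_i\to c(p_i,u)a_i$ preserve
the form~\eqref{hom}. Conversely, a compatible system~\eqref{hom} with $\bg\ne0$
becomes~\eqref{gt} when we rescale one component of $\bg$ to $1$.

Let $B$, $E$, and $P$ be the spaces with the coordinates $u$, $(u,q)$, and
$(u,q,a)$. We regard $\bg(p)$ as a vector field on $B$ and define vector fields on
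$E$ and $P$ by
$$
X(p)=\bg(p)+f(p,q)\ptl_q,\qquad \hX(p)=X(p)+k(p,q)\,a\ptl_a.
$$
We write $\hX_i=\hX(p_i)$, $f_{ij}=f(p_i,p_j)$, and so on; a prime denotes the
derivative in the parameter. Equating the mixed derivatives $\ptl_1\ptl_2$ and
$\ptl_2\ptl_1$ of a function of $(u,p_3,a_3)$, we find that~\eqref{hom} is
compatible if and only if
\begin{equation}
[\hX_1,\hX_2]+f_{12}\hX_2'+k_{12}\hX_2-f_{21}\hX_1'-k_{21}\hX_1=0.
\label{comp}
\end{equation}

By~\eqref{comp}, the fields $\bg(p)$ span an involutive distribution on $B$. Its
first integrals are constant on every solution of~\eqref{hom}, so they are merely
parameters. After fixing them, we may assume that the system is {\sl transitive}:
the vectors $\bg(p)$ span $T_uB$. We call a point $(u,p)$ {\sl ordinary} if
$\bg,\bg',\dots,\bg^{(n-1)}$ are linearly independent there. For a transitive
system, a generic point is ordinary.

\begin{proposition}
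\label{p1}
For any GT system, one of the following holds.
\begin{enumerate}
\item Both $f$ and $k$ are holomorphic on the diagonal.
\item After a rescaling,
\begin{equation}
f(p,q)=\frac1{p-q}+\text{a holomorphic function},\qquad k=2\ptl_qf.
\label{norm}
\end{equation}
\end{enumerate}
Under~\eqref{norm}, relation~\eqref{comp} is equivalent to the same relation with
$X$ in place of $\hX$.
\end{proposition}

We call the system {\sl holomorphic} in the first case and {\sl singular} in the
second. If a simple pole is assumed, the formula for $k$ is in~\cite{O}.

\begin{demo}
Let $f$ have a pole of order $s\ge1$. After a rescaling, its leading term is
$(p-q)^{-s}$. The $q$-component of~\eqref{comp} at $q=p_3$ says that
\begin{equation}
(\bg_1+f_{12}\ptl_{p_2}+f_{13}\ptl_{p_3}+k_{12})f_{23}
\label{qc}
\end{equation}
is symmetric in the indices $1,2$. Comparing the coefficients of $(p_2-p_3)^{-s}$,
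we obtain $-s\,\ptl_{p_2}f_{12}+k_{12}=\ptl_{p_2}f_{12}$. Hence
$k=(s+1)\ptl_qf$.

Now put $p_i=p+\varepsilon t_i$ and keep the terms of order $\varepsilon^{-2s-1}$.
The symmetry then holds with $f_{ij}=(t_i-t_j)^{-s}$ and without $\bg$. At
$(t_1,t_2,t_3)=(1,-1,0)$, the difference of its two sides is
$(-1)^ss\bigl((s+3)2^{-s}-2\bigr)$. This vanishes only for $s=1$. For $s=1$, the
$a$-component of~\eqref{comp} follows from the $q$-component by applying
$2\ptl_{p_3}$.

Let $f$ be holomorphic. Fix a generic $q$, and let $p_1,p_2$ vary in a disk not
containing $q$. By~\eqref{comp}, the vector $R=k_{12}\hX_2-k_{21}\hX_1$ is
holomorphic in $p_1,p_2$. It is antisymmetric, so it vanishes at $p_1=p_2$. If
$\hX\wedge\hX'\not\equiv0$, then $\hX_1\wedge\hX_2$ has a simple zero at a generic
point of the diagonal. The identity $k_{12}\hX_1\wedge\hX_2=\hX_1\wedge R$ then
shows that $k$ is holomorphic. If $\hX\wedge\hX'\equiv0$, then $\hX(p)$ is
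independent of $p$ in the normalization~\eqref{gt}. Hence so is $k(p,q)$, and it
has no pole on the diagonal.
\end{demo}

In the normalization~\eqref{norm}, the residue condition fixes the scale of
$X(p)$. Thus $X(p)\,dp^2$ is invariant under equivalence.

\section{From algebraic curves to GT systems}
\label{sec3}

{\bf3.1.~Marked curves.} We set
$$
\fw=\CC((z))\ptl_z,\qquad \fd=\CC[[z]]\ptl_z,\qquad \fm=z\fd.
$$
Let $m\ge0$, and let $\fh\subset\fm^{\oplus m}$ be a Lie subalgebra containing
$(z^r\fd)^{\oplus m}$ for some $r$. Let $\kappa$ be the codimension of $\fh$ in
$\fd^{\oplus m}$.

\begin{definition}
An {\sl$\fh$-marked curve} is a compact connected Riemann surface $C$ with
distinct points $x_1,\dots,x_m$ and local coordinates $z_\nu$ centered at them. A
meromorphic vector field on $C$ is {\sl admissible} if the collection of its
expansions at the $x_\nu$ belongs to $\fh$. The marked curve is {\sl stable} if it
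has no nonzero holomorphic admissible field. An {\sl isomorphism} of marked curves
is an isomorphism of curves that identifies their admissible fields.
\end{definition}

For an unmarked point $x$, let $L(C,x)$ be the Lie algebra of admissible fields
that are holomorphic outside $x$. A formal coordinate at $x$ embeds it in $\fw$.
Let $C$ be stable and of genus $g$. Then $L(C,x)\cap\fd=0$, and the Riemann--Roch
theorem gives
\begin{equation}
\dim\fw/(L(C,x)+\fd)=n,\qquad n=3g-3+\kappa.
\label{RR}
\end{equation}

\medskip

{\bf3.2.~The construction.} Consider a holomorphic family $\cC\to B$ of
$\fh$-marked curves over a base of dimension $n=3g-3+\kappa\ge1$. The $z_\nu$ are
now functions on $\cC$ near the marked sections.

By a {\sl field along the fiber} $C_u$ we mean a meromorphic section $Y$ of
$T\cC|_{C_u}$ whose polar parts are vertical. Its projection to $T_uB$ is
holomorphic on $C_u$, hence constant. We call $Y$ admissible if
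$\bigl((Yz_\nu)\ptl_{z_\nu}\bigr)_\nu\in\fh$. Since $\fh$ is a Lie algebra
independent of $u$, the vector fields on $\cC$ that are admissible along every
fiber are closed under commutators.

We call the family {\sl complete} at $u$ if there is no nonzero holomorphic
admissible field along $C_u$.

\begin{proposition}
\label{p2}
Every stable $\fh$-marked curve with $n\ge1$ is a fiber of a complete family. Let
$q$ be a fiber coordinate on such a family near an unmarked point $x$. For each
small $p$, there is a unique admissible field $X(p)$ whose only polar part is
$(p-q)^{-1}\ptl_q$. It is holomorphic in the parameters and defines a singular GT
system.
\end{proposition}

\begin{demo}
Choose a coordinate $z$ at $x$ and Laurent polynomial fields $\xi_l(z)\ptl_z$,
$l=1,\dots,n$, spanning a complement to $L(C,x)+\fd$. Remove a small disk around
$x$ and glue it back along an annulus by $q=z+\sum u_l\xi_l(z)$. This gives a
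family for small $u$.

Take a holomorphic admissible field along $C_0$ with projection
$\sum c_l\ptl_{u_l}$. Its vertical part $v$ outside the disk is such that
$v+\sum c_l\xi_l\ptl_z$ extends holomorphically into the disk. Thus
$v\in L(C,x)$ and $\sum c_l\xi_l\ptl_z\in L(C,x)+\fd$. Hence all $c_l$ vanish, and
$v=0$ by stability. The family is complete at $0$.

Now take any complete family and a large integer $M$. The fields along $C_u$ with
poles bounded by the divisor $M\{q=0\}+\{q=p\}$ form a holomorphic vector bundle
over the space of $(u,p)$. Its rank is $n+M+4-3g=M+1+\kappa$. Send such a field to
its polar part and its class in $\fd^{\oplus m}/\fh$. This is a map to a bundle of
the same rank, and completeness says that it is injective over the base point. It
is therefore an isomorphism nearby. This gives $X(p)$ and shows that the nearby
fibers also have no nonzero holomorphic admissible field.

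Write $X(p)=\bg(p)+f(p,q)\ptl_q$ and $k=2\ptl_qf$. The left-hand side
of~\eqref{comp}, with $X$ in place of $\hX$, is an admissible field. The polar part
of $[X_1,X_2]$ at $q=p_2$ is
$$
\biggl(\frac{f_{12}}{(p_2-q)^2}-\frac{2\ptl_{p_2}f_{12}}{p_2-q}\biggr)\ptl_q,
$$
and it cancels that of $f_{12}X_2'+k_{12}X_2$. The same happens at $q=p_1$. The
left-hand side is thus holomorphic, and so it is zero.
\end{demo}

\begin{theorem}
\label{t1}
The systems in Proposition~\ref{p2} are transitive. Near an ordinary point, every
transitive singular GT system is equivalent to one of them. Two of them are
equivalent near ordinary points if and only if the corresponding pointed marked
curves $(C,x)$ are isomorphic.
\end{theorem}

\begin{example}
\rm For $\fh=\fm^{\oplus m}$, the base is locally $M_{g,m}$, and we obtain the
systems of~\cite{O}. The regular extension of~\cite{OS} adds a field $v$ with
$\ptl_iv=a_if(p_i,v)$. Since $X(p)+f(p,v)\ptl_v$ is tangent to the section $q=v$,
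this extension adds a marked point and replaces $\fh$ with $\fh\oplus\fm$.
\end{example}

\section{From GT systems to algebraic curves}
\label{sec4}

{\bf4.1.~The action of the Witt algebra.} Consider a singular system normalized
by~\eqref{norm}. Let $\hE$ be the space of pairs $(u,q(z))$, where
$q(z)=q_0+q_1z+\cdots$ is a formal series with $q_1\ne0$. A function on $\hE$ is a
holomorphic function of $u$ and finitely many $q_j$.

Put $T(w)=q'(w)^2X(q(w))$. For $\xi=\xi(z)\ptl_z\in\fw$, define a vector field
$\delta_\xi$ on $\hE$ by
\begin{equation}
\delta_\xi\,\Phi(u,q(z))=\frac1{2\pi i}\oint_{|w|>|z|}\xi(w)\,
(T(w)\Phi)(u,q(z))\,dw,
\label{delta}
\end{equation}
where $\Phi$ is any function on $E$. Each Taylor coefficient in $z$ involves only
finitely many coefficients of $\xi$ and $q$. So~\eqref{delta} makes sense for
formal series, and identities can be checked for Laurent polynomials $\xi$ and
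polynomials $q$. The definition is invariant under equivalence and under changes
of $z$. By~\eqref{norm},
\begin{equation}
\delta_\xi u=0,\qquad \delta_\xi q(z)=\xi(z)q'(z)\qquad\text{for }\xi\in\fd.
\label{reg}
\end{equation}

\begin{lemma}
\label{l1}
We have $[\delta_\xi,\delta_\eta]=-\delta_{[\xi,\eta]}$.
\end{lemma}

\begin{demo}
Put $p_j=q(w_j)$. The field $\delta_\xi$ acts on the integrand of $\delta_\eta\Phi$
through $(u,q(z))$, through $q(w_2)$, and through $q'(w_2)^2$. Hence
$\delta_\xi\delta_\eta\Phi$ is the integral of $\xi(w_1)\eta(w_2)K$ over
$|w_1|>|w_2|>|z|$, where
$$
K=q'(w_1)^2q'(w_2)^2\,(X_1X_2+f_{12}X_2'+k_{12}X_2)\Phi.
$$
By~\eqref{comp}, $K$ is symmetric in $w_1,w_2$. So $\delta_\eta\delta_\xi\Phi$ is
the same integral with the two contours interchanged, and the commutator is given
by the residue at $w_1=w_2$.

The polar part of $q'(w_1)^2f_{12}$ there is $\epsilon\,q'(w_2)$ with
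$\epsilon=(w_1-w_2)^{-1}$. A variation $\epsilon q'$ of $q$ changes $T$ by
$\epsilon T'+2\epsilon'T$. The polar part of $K$ is therefore
$$
\frac{2T(w_2)\Phi}{(w_1-w_2)^2}+\frac{T'(w_2)\Phi}{w_1-w_2}.
$$
The commutator is the integral of $(2\xi'\eta T+\xi\eta T')\Phi$. Integration by
parts turns it into the integral of $(\xi'\eta-\xi\eta')T\Phi$.
\end{demo}

The {\sl stabilizer} of a point of $\hE$ is the set $L$ of those $\xi$ for which
$\delta_\xi$ vanishes at that point. It is a Lie algebra by Lemma~\ref{l1}.
By~\eqref{reg}, we have $L\cap\fd=0$, and the kernel of $\xi\mapsto\delta_\xi u$ is
$L+\fd$. The image of this map is the span of the $\bg(p)$. So the system is
transitive exactly when $L+\fd$ has codimension $n$, and the point is ordinary
exactly when $\fw=L\oplus z^{-n}\fd$.

For a system from Proposition~\ref{p2}, we have
\begin{equation}
L=L(C,x).
\label{stab}
\end{equation}
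Indeed, take $q(z)=z$. The field $Y_\xi=\Res_{w=0}\xi(w)X(w)\,dw$ along $C$ is
admissible, and its polar part is that of $-\xi$. The vector $\delta_\xi$ is the
expansion of $Y_\xi+\xi$ at $x$. If $\xi\in L(C,x)$, then $Y_\xi+\xi$ is
holomorphic and admissible, hence zero. If $\delta_\xi=0$, then
$\xi=-Y_\xi\in L(C,x)$.

\medskip

{\bf4.2.~The stabilizer defines a curve.}

\begin{lemma}
\label{l2}
Let $L\subset\fw$ be a Lie subalgebra such that $L\cap\fd=0$ and $L+\fd$ has finite
codimension. Then $L=L(C,x)$ for some stable marked curve $C$, point $x$, and
formal coordinate at $x$. The pair $(C,x)$ is unique up to isomorphism.
\end{lemma}

\begin{demo}
Consider the ring $A=\{\varphi\in\CC((z)):\varphi L\subset L\}$. For vector fields
$\xi_1,\xi_2,\xi_3,\eta$ on a line, we have the identity (cf.~\cite{R})
\begin{equation}
\sum_{\text{cyclic}}[\xi_1,[[\xi_2,\xi_3],\eta]]=-2W\eta,\qquad
W=\det\bigl(\xi_j^{(i-1)}\bigr)_{i,j=1}^3.
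\label{W}
\end{equation}
To check it, put $\zeta=[\xi_2,\xi_3]$. Then
$$
[\xi_1,[\zeta,\eta]]=\xi_1\zeta\,\eta''-\xi_1'\zeta\,\eta'
+(\xi_1'\zeta'-\xi_1\zeta'')\eta,
$$
and the cyclic sums of $\xi_1\zeta$, $\xi_1'\zeta$, $\xi_1'\zeta'$, and
$\xi_1\zeta''$ are $0$, $0$, $-W$, and $W$.

Thus the Wronskian of any three elements of $L$ belongs to $A$. If their pole
orders $l_1,l_2,l_3$ are distinct, the Wronskian has a pole of order exactly
$l_1+l_2+l_3+3$, by the Vandermonde formula. Since $L$ contains elements of every
large pole order, so does $A$. On the other hand, $A\cap z\CC[[z]]=0$ because
$L\cap\fd=0$.

Choose $\varphi\in A$ with a pole of order $M>0$. In each residue class of pole
orders modulo $M$, take an element of $A$ of least pole order. These $M$ elements
form a basis of $A$ over $\CC[\varphi]$. The fraction field of $A$ is therefore the
function field of a smooth projective curve $C$, on which $\varphi$ has degree $M$.
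The order in $z$ is the valuation at a point $x\in C$, and $z$ is a formal
coordinate there. The pole at $x$ accounts for the whole degree of $\varphi$. Hence
the integral closure $\widetilde A$ of $A$ is the ring of regular functions on
$C\setminus x$. The ring $A$ contains a nonzero ideal $\mathfrak c$ of
$\widetilde A$, namely the conductor.

For $\xi,\eta\in L$ and $\psi\in A$, the identity
\begin{equation}
\xi(\psi)\,\eta=[\xi,\psi\eta]-\psi[\xi,\eta]
\label{leib}
\end{equation}
shows that $\xi(A)\subset A$. So $\xi$ is a rational vector field on $C$. Suppose
it has a pole of order $r\ge1$ at a point $y\ne x$. Take $\psi\in\mathfrak c$ whose
order $s$ at $y$ is not divisible by $r+1$. Then $\xi^j(\psi)\in A$ has order
$s-j(r+1)$ at $y$ for every $j$, which is impossible. Hence $L$ lies in the algebra
$\mathcal L$ of regular vector fields on $C\setminus x$.

Let $I=\{\psi\in\widetilde A:\psi\mathcal L\subset L\}$. This is an ideal of
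$\widetilde A$. It is nonzero, because for $0\ne\xi\in L$ we have
$\mathfrak c\xi\subset L$, and $\mathcal L/\widetilde A\xi$ is a finitely generated
torsion module. Let $x_1,\dots,x_m$ be the zeros of $I$. Applying~\eqref{leib} with
$\xi\in L$, $\psi\in I$, and $\eta\in\mathcal L$, we get $\xi(I)\subset I$. A field
that does not vanish at $x_\nu$ would lower the order of vanishing of $I$ there. So
every $\xi\in L$ vanishes at every $x_\nu$.

We have shown that $L$ contains $I\mathcal L$ and consists of fields vanishing at
the $x_\nu$. It is therefore the preimage in $\mathcal L$ of a subalgebra
$\fh\subset\fm^{\oplus m}$ of the required form. Stability is the condition
$L\cap\fd=0$.

Finally, $L(C,x)$ determines the data. Ratios of its elements generate the function
field, their common zeros are the marked points, and their jets at these points
give $\fh$.
\end{demo}

{\bf4.3.~The stabilizer determines the system.}

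\begin{lemma}
\label{l3}
If two transitive singular systems have the same stabilizer at points of $\hE$
lying over ordinary points, then they are equivalent near these ordinary points.
\end{lemma}

\begin{demo}
Near the given point, $\fw=L\oplus z^{-n}\fd$. Let $\pi$ be the projection onto the
second summand. The stabilizer has the basis
$$
v_l=\Bigl(z^{-l}+\sum_{j\ge-n}\lambda_{lj}z^j\Bigr)\ptl_z,\qquad l>n,
$$
where the $\lambda_{lj}$ are functions on $\hE$. We call an expression
{\sl universal} if each of its coefficients is a polynomial in the $\lambda_{lj}$
that depends only on $n$, not on the system.

For $\xi,\eta$ depending on the point, Lemma~\ref{l1} becomes
\begin{equation}
[\delta_\xi,\delta_\eta]=\delta_\zeta,\qquad
\zeta=\delta_\xi\eta-\delta_\eta\xi-[\xi,\eta].
\label{var}
\end{equation}
Take $\eta=v_l$, for which $\delta_\eta\equiv0$. Since
$\delta_\xi v_l\in z^{-n}\fd$, we obtain
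\begin{equation}
\delta_\xi v_l=\pi[\xi,v_l].
\label{move}
\end{equation}

{\sl Reduction to finite dimensions.} The form $dz/v_{n+1}(z)$ has a zero of order
$n+1$. Integrating it, we see that a unique change $z\to z+O(z^2)$ gives
$v_{n+1}=z^{-n-1}\ptl_z$. So this equation defines a submanifold $S\subset\hE$ with
the coordinates $u,q_0,q_1$. Applying the same change to both given points, we may
assume that they lie on the respective submanifolds.

For $i=-n,\dots,1$, there is a unique $\xi_i=(z^i+O(z^2))\ptl_z$ such that
$V_i=\delta_{\xi_i}$ is tangent to $S$. The $V_i$ form a frame on $S$.
By~\eqref{move}, we have $\pi[\xi_i,z^{-n-1}\ptl_z]=0$. Since
$$
[z^j\ptl_z,z^{-n-1}\ptl_z]=-(n+1+j)z^{j-n-2}\ptl_z,
$$
this equation determines $\xi_i$ universally. By~\eqref{move} and~\eqref{var}, the
derivatives $V_i\lambda_{lj}$ are universal, and so are the structure functions in
$[V_i,V_j]=\sum c^l_{ij}V_l$.

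{\sl Comparison of the frames.} On $S$, use the coordinates
$t\mapsto\exp(\sum t_iV_i)(s_0)$, where $s_0$ is the given point. The Taylor series
of the $\lambda_{lj}$ in $t$ are determined by their values at $s_0$. Hence so are
the functions $c^l_{ij}(t)$. These determine the dual coframe $\theta^l$, because
the forms $\Theta^l(\tau)=\tau\theta^l|_{\tau t}$ solve the linear equations
$$
\frac{d\Theta^l}{d\tau}=dt_l-\sum_{i,j}c^l_{ij}(\tau t)\,t_i\,\Theta^j,\qquad
\Theta^l(0)=0.
$$
We obtain a local biholomorphism $\Psi$ between the two manifolds $S$ that matches
all $V_i$ and all $\lambda_{lj}$.

{\sl Comparison of the systems.} By~\eqref{reg}, the field $V_1$ spans the fibers of
$S\to E$, and $V_0,V_1$ span the fibers of $S\to B$. So $\Psi$ covers a map
$q\to\lambda(q,u)$, $u\to\mu(u)$. We use this map to identify the two spaces $E$;
then $\Psi$ preserves $u$ and $q_0$.

The relation $V_0q(z)=\xi_0(z)q'(z)$ expresses $q_{j+1}$ through $V_0q_j$,
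$q_1,\dots,q_j$, and the $\lambda$'s. By induction, $\Psi$ preserves all $q_j$. The
two submanifolds of $\hE$ therefore coincide. Along them, the two actions agree on
$L$, on the $\xi_i$, and, by~\eqref{reg}, on $z^2\fd$. These span $\fw$. Finally,
by~\eqref{delta}, the vectors $\delta_\xi$ at one point over $u$ determine $X(p)$
over $u$.
\end{demo}

\begin{demo}[Proof of Theorem~\ref{t1}]
Transitivity follows from~\eqref{stab} and~\eqref{RR}. Given a transitive singular
system and an ordinary point, apply Lemma~\ref{l2} to its stabilizer. The resulting
marked curve has $3g-3+\kappa=n$ by~\eqref{RR}. By~\eqref{stab}, the system of
Proposition~\ref{p2} for this curve has the same stabilizer, and Lemma~\ref{l3}
gives the equivalence.

The stabilizer, up to a change of $z$, is invariant under equivalence. The last
assertion therefore follows from Lemma~\ref{l3} and the uniqueness in
Lemma~\ref{l2}.
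\end{demo}

\begin{corollary}
\label{c1}
The curve of a transitive singular $n$-field system has genus $g\le1+n/3$. Equality
holds only for the system on $M_g$.
\end{corollary}

Indeed, $\kappa\ge m$, and $\kappa=0$ means that there are no marked points.

\medskip

{\bf4.4.~Dispersion curves.} The two flows for the $r^i$ in Sec.~\ref{sec1} commute
if and only if
\begin{equation}
(X(p)F)(q)\,\bigl(G(p)-G(q)\bigr)=(X(p)G)(q)\,\bigl(F(p)-F(q)\bigr);
\label{FG}
\end{equation}
this is Eq.~(25) of~\cite{OS}. As in~\cite{OS}, an integrable system~\eqref{sys} is
called {\sl weakly nonlinear} if its GT system is holomorphic.

\begin{proposition}
\label{p3}
Let $F,G$ solve~\eqref{FG} for a transitive singular system, and suppose that the
curve $p\mapsto(F,G)$ is not contained in a line. Then $F$ and $G$ are rational
functions on $C$.
\end{proposition}

\begin{demo}
Take $q(z)=z$. At the base point, we may assume that $F(0)=G(0)=0$ and
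$(F'(0),G'(0))\ne0$. For $|z|<|w|$, expand
$$
(X(w)F)(z)=\sum_j\omega_j(w)z^j,\qquad (X(w)G)(z)=\sum_j\tilde\omega_j(w)z^j.
$$
By~\eqref{delta}, the residues of $\xi\omega_j$ and $\xi\tilde\omega_j$ vanish for
all $\xi\in L$. The algebra $L$ contains all regular fields on $C\setminus x$ that
vanish on a certain divisor. By Serre duality, $\omega_j\,dw^2$ and
$\tilde\omega_j\,dw^2$ are therefore rational quadratic differentials on $C$.

We have $(\omega_0,\tilde\omega_0)\ne0$, since its residue is $(F'(0),G'(0))$. The
coefficient of $z^0$ in~\eqref{FG} gives $(F,G)=\rho\,(\omega_0,\tilde\omega_0)$ for
some series $\rho$. The coefficient of $z^1$ then gives
$$
\rho\,(\omega_1\tilde\omega_0-\tilde\omega_1\omega_0)=G'(0)\,\omega_0-F'(0)\,\tilde\omega_0.
$$
The right-hand side is nonzero, since otherwise $G'(0)F=F'(0)G$. Solving for $\rho$,
we see that $F$ and $G$ are rational.
\end{demo}

\begin{corollary}
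If an integrable system~\eqref{sys} is not weakly nonlinear, then its dispersion
curve has geometric genus at most $1+n/3$. In particular, if such a system has $n\ge4$
unknowns and $n$ equations, then the projective curve
$\det(\lambda\mathsf A+\mu\mathsf B+\nu\mathsf C)=0$ cannot be smooth.
\end{corollary}

Indeed, the dispersion curve is a line or an image of $C$, and Corollary~\ref{c1}
applies. A smooth plane curve of degree $n\ge4$ has genus $(n-1)(n-2)/2>1+n/3$.

\section{Holomorphic GT systems}
\label{sec5}

Let $\gamma(p)$ be a curve spanning $\CC^d$. The {\sl trivial system} with the fields
$v\in\CC^d$ is
\begin{equation}
\ptl_iv=a_i\gamma(p_i),\qquad\ptl_ip_j=0,\qquad\ptl_ia_j=0
\label{triv}
\end{equation}
(Example~5 in~\cite{OS}). Let $\fg$ be a Lie algebra of affine vector fields on
$\CC^d$ with the following properties: it contains no nonzero constant field, it acts
locally freely near some point, and its linear parts are tangent to the cone
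$\{a\gamma(p)\}$. For $d=1$, we take $\fg=0$.

Let $\fg$ act on $v$ affinely and on each $a_i\gamma(p_i)$ by the linear parts. This
action preserves~\eqref{triv}. Choose a full set of invariants of the form $u(v)$,
$\lambda(p,v)$, $c(p,v)a$. In these variables, \eqref{triv} gives a holomorphic GT
system with $d-\dim\fg$ fields, which we call the {\sl quotient} by $\fg$.

\begin{theorem}
\label{t2}
Near a generic point, every transitive holomorphic $n$-field GT system is equivalent
to a quotient of a trivial system with $d\le n+4$ fields.
\end{theorem}

\begin{demo}
Let $V_u$ be the span of the fields $\hX(p)$ restricted to the fiber $P_u$, regarded
as sections of $TP|_{P_u}$. If $\eta$ has the fiber components
$\phi_\eta(q)\ptl_q+\psi_\eta(q)a\ptl_a$, we put
$M_\eta=\phi_\eta(p)\ptl_p+\psi_\eta(p)$. Then~\eqref{comp} reads
\begin{equation}
[\hX_1,\hX_2]=(M_{\hX_2}\hX)(p_1)-(M_{\hX_1}\hX)(p_2).
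\label{tors}
\end{equation}

{\sl The space $V_u$ is finite-dimensional.} Suppose it is not. Outside the countably
many zeros of suitable Wronskians, we can choose $p_0$ so that all $\hX^{(l)}(p_0)$ are
linearly independent. We identify their span with the space of functionals
$\sum c_l\ptl_p^l|_{p_0}$.

The elements with zero $u$-component form a subspace $\fk$ of finite codimension. It
is a Lie algebra, and by~\eqref{tors} its bracket is
$$
[\xi,\eta]=\xi\circ M_\eta-\eta\circ M_\xi.
$$
Hence $[\fk_j,\fk_j]\subset\fk_{j+1}$, where $\fk_j$ consists of the elements of order
at most $j$.

Let $d_j$ be the dimension of the space of fields $\phi_\eta\ptl_q$ with
$\eta\in\fk_j$. Then $d_{j+1}\le d_j+1$. This space has a basis with distinct orders
of vanishing at $p_0$. The commutators of the basis elements have at least $2d_j-3$
distinct orders, so $d_{j+1}\ge2d_j-3$. It follows that $d_j\le4$ for all $j$.

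The ideal $\{\eta\in\fk:\phi_\eta=0\}$ thus has finite codimension, and it is abelian.
Fix $\xi\ne0$ in it, so that $\psi_\xi\ne0$. For every $\eta$ in the ideal, we have
$\xi\circ\psi_\eta=\eta\circ\psi_\xi$. The order of the left-hand side is at most that
of $\xi$, while the order of the right-hand side grows with that of $\eta$. This is a
contradiction.

The analytic sets $\{u:\dim V_u\le r\}$ cover $B$, so one of them is all of $B$. Near a
generic point, the $V_u$ therefore form a vector bundle $\cV$ of some rank $d$, with
the basis $\hX^{(l)}(p_0)$, $l<d$. Its sections are vector fields on $P$, and they are
closed under commutators by~\eqref{tors}.

{\sl A flat connection.} For the basis sections $\xi=\hX^{(l)}(p_0)$ and any section
$\eta$, set
$$
\nabla_\xi\eta=\ptl_p^l\bigl([\hX(p),\eta]-M_\eta\hX(p)\bigr)\big|_{p=p_0},
$$
and extend linearly in $\xi$ over functions of $u$. The Leibniz rule holds in $\eta$.
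By~\eqref{tors},
$$
\nabla_\xi\hX(p)=-M_\xi\hX(p),\qquad \nabla_\xi\eta-\nabla_\eta\xi=[\xi,\eta];
$$
it suffices to check the second identity on the generators $\hX(p)$. The first identity
says that the section $Y=a\hX(q)$ of the pullback of $\cV$ to $P$ is parallel along
every $\xi$. So $[\nabla_\xi,\nabla_\eta]-\nabla_{[\xi,\eta]}$ annihilates $Y$. The
values of $Y$ span $\cV$, and hence $\nabla$ is flat.

{\sl Flat coordinates.} Using $\nabla$, lift the sections of $\cV$ to the bundle of
frames $\sigma\colon\CC^d\to V_u$. The lift preserves commutators. It is also injective
at each point. For $d=1$, this follows from transitivity. For $d\ge2$, the equation
$M_\xi\hX=0$ forces $\phi_\xi=\psi_\xi=0$, because $\hX$ and $\hX'$ are independent.

The lifts thus have a $d$-dimensional integral manifold $\Sigma$, which submerses onto
$B$. Let $\theta$ be the $\CC^d$-valued form on $\Sigma$ that sends the lift of $\xi$ to
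$\sigma^{-1}\xi$. It is closed because $\nabla$ has no torsion. So $\theta=dv$ for some
coordinates $v$ on $\Sigma$.

The action of $\mathfrak{gl}_d$ on frames commutes with the lifts. Hence the fibers of
$\Sigma\to B$ are the orbits of a fixed subalgebra $\fg\subset\mathfrak{gl}_d$. An
element $A\in\fg$ acts on both $\theta$ and $\sigma^{-1}Y$ by $-A$. In particular, it is
an affine field in the coordinates $v$, with the linear part $-A$.

The lifted fields also act on $\Sigma\times_BP$. Choose their first integrals in the form
$\tilde q=\lambda(q,v)$, $\tilde a=c(q,v)a$. Since $\sigma^{-1}Y$ is a first integral and
is linear in $a$, it equals $\tilde a\gamma(\tilde q)$ for some curve $\gamma$. The linear
parts of $\fg$ therefore preserve the cone over $\gamma$.

Extend~\eqref{hom} by requiring $\ptl_i\sigma$ to be the lift of $a_i\hX(p_i)$. In the
variables $v,\tilde p_i,\tilde a_i$, the extended system is~\eqref{triv}. Its quotient by
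$\fg$ is the original system.

{\sl The bound on $d$.} For $d\ge2$, the linear parts act on the projectivized curve
$\gamma$, and only scalars act trivially. By Lie's theorem, a finite-dimensional algebra
of vector fields on a line has dimension at most $3$. So $d-n=\dim\fg\le4$.
\end{demo}

The number $d$ is an invariant of the quotient. Indeed, the natural surjection
$\CC^d\to V_u$ is injective because $\fg$ contains no constant fields.

\begin{example}
\rm Take $\gamma=(1,p)$, and let $\fg$ be spanned by the Euler field. With $u=v_2/v_1$,
the quotient is
$$
\ptl_ip_j=0,\qquad
\ptl_i\ptl_ju=\Bigl(\frac1{u-p_i}+\frac1{u-p_j}\Bigr)\ptl_iu\,\ptl_ju.
$$
It has $d=2$ and $n=1$, so it is not equivalent to a trivial system.
\end{example}

\section{One-field GT systems}
\label{sec6}

A one-field system is always transitive. Put $e_j=z^{j+1}\ptl_z$, and write an element of
$\fm$ as $\sum_{j\ge0}c_je_j$. We use $c_j'$ and $c_j''$ for the coefficients at the second
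and third marked points. A string such as $146$ denotes the set $\{1,4,6\}$.

\begin{theorem}
\label{t3}
{\rm(a)} For a singular one-field system, either $g=1$, $m=1$, and $\fh=\fm$, or $g=0$. If
$g=0$, then, after changing the $z_\nu$ and renumbering the points, $\fh$ is defined in
$\fm^{\oplus m}$ by one of the following lines.
$$
\begin{array}{c|l}
m&\text{equations}\\ \hline
4&\text{none}\\ \hline
3&\alpha_1c_0+\alpha_2c_0'+\alpha_3c_0''=0,\quad(\alpha_1,\alpha_2,\alpha_3)\ne0\\
 &c_j=0,\quad j=1\text{ or }2\\ \hline
2&c_0=c_0'=0\\
 &c_0'=\alpha c_0,\ \ c_j=0,\quad j=1\text{ or }2\\
 &c_0=0,\ \ \alpha_1c_1+\alpha_2c_2=\alpha_3c_0',\quad(\alpha_1,\alpha_2)\ne0\\
 &c_0'=c_0,\ \ c_j'=c_j,\quad j=1\text{ or }2\\
 &c_0'=2c_0,\ \ c_1'=c_2\\
 &c_i=c_j'=0,\quad(i,j)=(1,1),\ (1,2),\text{ or }(2,2)\\
 &c_j=0\text{ for }j\in J,\quad J=12,\ 13,\ 14,\text{ or }23\\ \hline
1&c_j=0\text{ for }j\in J,\quad J=012,\ 013,\ 014,\text{ or }023\\
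 &c_j=0\text{ for }j\in J,\quad J=123,\ 124,\ 125,\ 126,\ 134,\ 135,\ 146,\text{ or }234\\
 &c_0=c_1=0,\ \ c_4=c_2\\
 &c_0=c_3=0,\ \ c_2=c_1
\end{array}
$$
Every entry occurs.

{\rm(b)} A holomorphic one-field system is a quotient of~\eqref{triv} of one of the following
types.
\begin{itemize}
\item $d=1$ and $\fg=0$.
\item $d=2$, $\gamma=(1,p)$, and $\fg$ is spanned by a nonconstant affine field.
\item $d=3$, $\gamma=e^{pA}\gamma_0$, and $\fg$ is spanned by the Euler field and the linear
field $A$.
\item $d=3$, $\gamma$ is a conic, and $\fg$ is two-dimensional and nonabelian.
\item $\CC^d$ is the space of binary forms of degree $3$ or $4$, and the cone consists of the
powers of linear forms. For cubics, $\fg$ is $\mathfrak{sl}_2$ or a Borel subalgebra of
$\mathfrak{gl}_2$. For quartics, $\fg=\mathfrak{gl}_2$. The action is linear.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{ap1}. The theorem solves Problem~1 of~\cite{OS} for meromorphic
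$f$ and $h$. The quartic case shows that the bound in Theorem~\ref{t2} is attained.

The singular one-field systems in~\cite{OS} correspond to six entries: $g=1$; $m=4$; $m=3$ with
$c_0=0$; $m=2$ with $c_0=c_0'=0$ or $c_0=c_1=0$; and $m=1$ with $J=012$. The last is the original
system of~\cite{GT}.

For $g=0$, the coefficients are found by linear algebra. Describe the coordinates at the marked
points by polynomials $q=q_\nu(z,u)$, and write
$$
\bg(p)=\varphi(p,u)\ptl_u,\qquad f(p,q)=\frac1{p-q}+b_0(p,u)+b_1(p,u)q+b_2(p,u)q^2.
$$
Admissibility of $X(p)$ means that
$$
\biggl(\frac{f(p,q_\nu)-\varphi\,\ptl_uq_\nu}{\ptl_zq_\nu}\,\ptl_z\biggr)_\nu\in\fh.
$$
These are $\kappa=4$ linear equations for $\varphi,b_0,b_1,b_2$. Their determinant is nonzero
exactly when the family is complete, which holds for generic $q_\nu$.

\begin{example}
\rm Take $f=(p-q)^{-1}$ and two fields with $\ptl_iw=p_i^2a_i$ and $\ptl_iv=(p_i^4-2w)a_i$.
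Substitution in~\eqref{comp} shows that this system is compatible. It is invariant under the
scaling in which $p,a,w,v$ have the weights $1,2,4,6$. Passing to the invariants $pw^{-1/4}$,
$aw^{-1/2}$, and $u=vw^{-3/2}$, we obtain the one-field system
\begin{gather*}
\ptl_iu=\Bigl(p_i^4-\frac32up_i^2-2\Bigr)a_i,\qquad
\ptl_ip_j=\Bigl(\frac1{p_i-p_j}-\frac{p_i^2p_j}4\Bigr)a_i,\\
\ptl_ia_j=\Bigl(\frac2{(p_i-p_j)^2}-\frac{p_i^2}2\Bigr)a_ia_j.
\end{gather*}
Its only marked point is $\infty$, and it is the entry $J=146$.
\end{example}

\section{Discussion}
\label{sec7}

1. Theorem~\ref{t1} gives a precise form to the conjecture in~\cite[Sec.~6]{OS}. Every singular
GT system comes from a curve. Those with $\fh=\fm^{\oplus m}$ are, for each genus, a single system
(on $M_{0,4}$, $M_{1,1}$, or $M_g$) and its regular extensions. In all other cases, the fields also
record jets of local coordinates at the marked points, taken modulo $\fh$.

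\smallskip

2. Collisions of points~\cite{OS},~\cite{O} lead to the subalgebras $\bigoplus_\nu z^{r_\nu}\fd$.
Theorem~\ref{t3} shows that these are far from all. Already for $n=1$, the subalgebra $\fh$ can
have gaps, couple different points, and depend on continuous parameters.

\smallskip

3. The stabilizer of a transitive extension of a singular system by $r$ fields is a subalgebra of
codimension $r$ in $L$. By Lemma~\ref{l3}, it determines the extension up to equivalence.

\smallskip

4. We have not classified the solutions of~\eqref{FG}, which is the second step of the program
of~\cite{OS}. Proposition~\ref{p3} only shows that, in the singular case, they must be sought among
rational functions on $C$.

\appendix

\section{Proof of Theorem~\ref{t3}}
\label{ap1}

{\bf Singular systems.} The equation $3g-3+\kappa=1$ gives $(g,\kappa)=(1,1)$ or $(0,4)$. In the
first case, $m=1$ and $\fh=\fm$. In the second, $\fh$ has codimension $4-m$ in $\fm^{\oplus m}$.

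We use the relations $[e_i,e_j]=(j-i)e_{i+j}$ and the fact that a field with $c_0\ne0$ is formally
conjugate to $c_0e_0$. Put $\fn=z\fm$. Let $\ft\subset\CC^m$ be the image of $\fh$ under the map
$(c_0,c_0',\dots)$.

{\sl The case $\ft=\CC^m$.} After conjugation, $\fh$ contains a combination of the fields $e_0$ at
the marked points with coefficients that are linearly independent over $\mathbb Q$. Its eigenvalues
on the $e_j$, $j\ge1$, are nonzero and distinct. So $\fh$ is defined at each point by equations
$c_j=0$, $j\in J$, with $0\notin J$.

Closedness under brackets means that if $l\in J$ and $l=i+j$ with $0<i<j$, then $i\in J$ or
$j\in J$. Distinct decompositions of $l$ are disjoint, so $l\le2|J|$. The nonempty solutions with at
most three elements are
$$
1,\ 2;\qquad12,\ 13,\ 14,\ 23;\qquad123,\ 124,\ 125,\ 126,\ 134,\ 135,\ 146,\ 234.
$$
This gives all the lines not involving $c_0$.

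{\sl The case $\ft\ne\CC^m$, $m=3$.} Here $\fh\supset\fn^{\oplus3}$, which gives the first line for
$m=3$.

{\sl The case $\ft\ne\CC^m$, $m=2$.} If $\ft=0$, the equations are $c_0=c_0'=0$. Let $\ft$ be spanned
by $(\beta,\beta')$. Then $\fh\cap\fn^{\oplus2}$ has codimension one in $\fn^{\oplus2}$. By
nilpotency modulo high powers of $z$, it contains all commutators. It is therefore the kernel of a
combination $\chi$ of $c_1,c_2,c_1',c_2'$. These four functionals have the weights
$\beta,2\beta,\beta',2\beta'$ with respect to $\ft$, and $\chi$ must be a weight vector.

If the weight of $\chi$ is zero, we may assume that $\beta=0$, and we get the third line for $m=2$.
If the weight is nonzero, conjugation by an element of $\exp\fn^{\oplus2}$ makes $\chi$ vanish on all
of $\fh$. Then $\chi$ contains at most one term from each point. A single term gives the second line.
Two terms require $j\beta=j'\beta'$ with $j,j'\in\{1,2\}$. After rescaling the coordinates and
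renumbering, this gives the fourth and fifth lines.

{\sl The case $\ft\ne\CC^m$, $m=1$.} Now $\fh$ has codimension two in $\fn$. The indices $j\ge1$ that
do not occur as leading indices of its elements satisfy the condition on $J$ above. So they form one
of the sets $12$, $13$, $14$, $23$. Besides $c_0=0$, the equations are, respectively,
\begin{gather*}
c_1=c_2=0;\qquad c_1=0,\ \ c_3=\alpha c_2;\\
c_1=0,\ \ c_4=\alpha c_2+\beta c_3;\qquad c_2=\alpha c_1,\ \ c_3=\beta c_1.
\end{gather*}
Conjugation by $\exp(te_1)$ removes $\alpha$ in the second case and $\beta$ in the third. Conjugation
by $\exp(te_2)$ removes $\beta$ in the fourth. A dilation makes the remaining constant $0$ or $1$.

{\sl Existence of stable curves.} For $g=1$ and for $m\ge3$, no nonzero holomorphic field vanishes at
all the marked points.

For $m=2$, such fields are multiples of $q\ptl_q$. As the coordinates vary, the expansions of
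$q\ptl_q$ span a subspace of codimension one in $\fm^{\oplus2}$. This subspace cannot lie in $\fh$.

For $m=1$, such fields are $(sq+tq^2)\ptl_q$, and they have $c_0=s$ and $c_1=t$. If the equations
include $c_0=c_1=0$, any coordinate works. If they include $c_1=c_r=0$ with $r\ge2$, take
$q=z+z^{r+1}$; then $c_r=-rs$. In the remaining cases, take $q=z+z^3$; then $c_2=-2s$ and $c_3=-t$.
In each case, the equations force $s=t=0$.

\medskip

{\bf Holomorphic systems.} Here $\dim\fg=d-1$, and the cases $d\le2$ are immediate. Let $d\ge3$, and
let $\bar\fg$ be the image of $\fg$ in the vector fields on the curve $\gamma$. It is nonzero, so we
may assume that it contains $\ptl_p$. Then $\gamma=e^{pA}\gamma_0$ up to a scalar factor.

If $\dim\bar\fg\ge2$, we may assume that $\bar\fg$ also contains $p\ptl_p$. Let $A'$ be a
corresponding linear part. After adding a scalar to $A$, we have $[A',A]=\pm A$. Hence $A$ is
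nilpotent and $\gamma$ is a rational normal curve. The linear symmetries of its cone form
$\mathfrak{gl}_2$.

If the linear parts include the scalars, place the origin at the zero of the element with linear part
$1$. Since $\fg$ has no constant fields, commuting with this Euler field shows that $\fg$ is linear.
If the linear parts do not include the scalars, then $\fg\cong\bar\fg$ is two-dimensional and
nonabelian or is $\mathfrak{sl}_2$. In the latter case, it has a fixed point by Whitehead's lemma.
Sorting these possibilities by $\dim\fg=2,3,4$ gives the list. \hfill$\square$

\section{List of unsolved problems}
\label{ap2}

\begin{task}
To describe all solutions of~\eqref{FG} for a given $\fh$-marked curve, and to determine for which
$\fh$ nontrivial solutions exist.
\end{task}

\begin{task}
To find an analogue of Theorems~\ref{t1} and~\ref{t2} for the GT systems with multidimensional fibers
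introduced in~\cite[Appendix~C]{OS}.
\end{task}

\end{document}
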